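\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Whitney stratifications from gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gradient flow of a Morse function cuts a closed manifold, or the skeleton of a Stein domain, into cells. Eliashberg has suggested that the skeleton of a Morse--Smale flow can be Whitney stratified whatever the metric. We give a counterexample on every Stein domain of complex dimension at least two. We also prove that the cells are Whitney and Verdier regular as soon as they are transverse to the strong unstable manifolds, and that this holds for an open dense set of metrics, or of plurisubharmonic functions.
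\end{abstract}

\section{Introduction}

Three surfaces in $\RR^3$, each swept out by trajectories of the linear gradient field written below it:

\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c}
cone & umbrella & ripple \\[1mm]
$y=|x|$ & $y=u\sqrt{x}$ & $y=|x|^{1/2}\,h(x/|x|)$ \\[1mm]
$x\partial_x+y\partial_y$ & $4x\partial_x+y\partial_y-u\partial_u$ & $2x\partial_x+y\partial_y$
\end{tabular}
\end{center}

In the first and third, $x\in\RR^2$, and $h$ is a smooth function on the circle with positive critical values accumulating at zero. The cone is Whitney regular at its vertex. The umbrella is not regular along the $u$-axis, but becomes so when the origin is made a stratum. The closure of the ripple has no Whitney stratification at all.

Such surfaces are what one sees when a cell of Thom's decomposition \cite{thom} runs into a lower critical point. It is customary in Morse theory to take the metric to be Euclidean in Morse coordinates. Then all trajectories leave a critical point at the same rate, and only cones occur. But often the metric is not ours to choose. On a Stein domain, for example, it is determined by the Morse function.

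Eliashberg \cite[\S 1]{eliashberg} includes the Whitney condition on the skeleton in his working definition of a Weinstein structure, and asks which hypotheses imply it \cite[Problem 1.1]{eliashberg}. He considers it likely that the skeleton can be Whitney stratified whenever the Liouville field is Morse--Smale and is, near its zeros, a gradient for some Riemannian metric. We will see that this is false, and that it becomes true after one more transversality condition, which is generic.

Let us fix terms. All data are $C^\infty$, as are the topologies on spaces of them. Let $M$ be a compact manifold, possibly with boundary. We say a vector field $Z$ is of {\em gradient type} if it points outward along $\partial M$, its linearization at each zero is invertible and diagonalizable over $\RR$, and some function $\phi$ has $d\phi(Z)>0$ away from the zeros. The {\em cell} $C_p$ of a zero $p$ is its stable manifold. The {\em skeleton} is the union of the cells, or equivalently the compact set of points which never leave $M$ under the flow.

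The gradient of a Morse function on a closed Riemannian manifold is of gradient type. On a Stein domain $(M,J)$, call $\phi$ a {\em potential} if it is strictly plurisubharmonic and has $\partial M$ as a regular level set. Put $\lambda=-d\phi\circ J$ and $\omega=d\lambda$. The Liouville field, defined by $\iota_Z\omega=\lambda$, is the gradient of $\phi$ for the K\"ahler metric $\omega(\cdot,J\cdot)$. It is of gradient type when $\phi$ is Morse, and its cells are isotropic \cite{ce}.

The {\em rates} at a zero $q$ are the distinct positive eigenvalues $\mu_1<\dots<\mu_\ell$ of $DZ(q)$. The unstable manifold $A_q$ is filtered by the strong unstable manifolds
\[
A_q=A_q^1\supset A_q^2\supset\dots\supset A_q^\ell ,
\]
where $A^j_q$ consists of $q$ and the trajectories leaving it at exponential rate at least $\mu_j$. The Morse--Smale condition asks that each $C_p$ be transverse to each $A_q^1$. We call $Z$ {\em flag transverse} if $C_p$ is transverse to $A_q^j$ for all $p\ne q$ and all $j$. Our results are as follows.

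\begin{theorem}\label{regular}
If a field of gradient type is flag transverse, then its cells form a Whitney stratification of its skeleton, and this stratification satisfies Verdier's condition (w). Flag transversality holds:
\begin{enumerate}
\item[(1)] for an open dense set of potentials on any Stein domain;
\item[(2)] for an open dense set of metrics, given a Morse function on a closed manifold;
\item[(3)] for an open dense set of functions on a closed Riemannian manifold;
\item[(4)] on any Weinstein domain whose Liouville field is of gradient type, after replacing $\lambda$ by $\lambda+d\psi$ for a suitable, arbitrarily small $\psi$ which vanishes near the zeros and the boundary.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{wild}
Every Stein domain of complex dimension at least two has a Morse potential whose Liouville field is Morse--Smale and whose skeleton admits no Whitney stratification.

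Likewise, suppose a Morse function on a closed $m$-manifold has a critical point $p$ of index $k$, with $2\le k\le m-1$. Then for some Morse--Smale metric, the closure of $C_p$ admits no Whitney stratification.
\end{theorem}

\begin{remark}
Theorem \ref{regular} allows resonances and does not assume that $Z$ can be linearized. If each zero has at most one rate, its hypothesis is just the Morse--Smale condition. The numerical hypotheses of Theorem \ref{wild} are sharp: open cells are always regular, and so are the one-dimensional cells of a Morse--Smale field, by \eqref{leading} below. Our examples use flat functions, and we do not know whether real analytic ones exist.
\end{remark}

\begin{remark}
Here is what was known. Suppose $Z$ is Morse--Smale and has the form $\sum\pm x_k\partial_{x_k}$ near its zeros. Laudenbach \cite{laudenbach} showed that the closures of the cells have conical singularities. For the Whitney conditions in this case see also King \cite{king}, and for a recent application, Fourel \cite{fourel}.

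The closest result to ours is due to Nicolaescu \cite[Ch.\ 8]{nicolaescu}. He proves Verdier and Whitney regularity for Morse--Smale flows which are definable in an o-minimal structure and whose eigenvalues satisfy a clustering inequality. That inequality excludes an open set of metrics in general. It is not new that the cells themselves can be irregular without it, as in the umbrella. However, definable sets can always be stratified further, so the phenomenon of Theorem \ref{wild} cannot occur in his setting. Nor is it visible in the cell structure: the cells of any Morse--Smale gradient flow form a CW complex (see \cite{am} and the history given there).

Genericity conditions involving strong invariant manifolds are familiar in bifurcation theory, e.g.\ \cite{palis-takens}. From that subject we also take the method of following a trajectory past a saddle by a two-point boundary problem \cite{shilnikov,deng}. The openness and density arguments follow the pattern of Palis \cite{palis} and Smale \cite{smale-gradient}.
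\end{remark}

\section{Some singular cells}

Let $X,Y$ be disjoint submanifolds. The pair satisfies {\em Whitney's condition (b)} if, in a chart,
\[
\dist(x_i-y_i,\,T_{x_i}X)=o(|x_i-y_i|)
\]
whenever $x_i\in X$ and $y_i\in Y$ converge to the same point of $Y$. It satisfies {\em Verdier's condition (w)} if, near each point of $Y$, there is a constant $C$ with $\dist(\eta,T_xX)\le C|x-y|$ for all $x\in X$, $y\in Y$ and unit vectors $\eta\in T_yY$. Neither condition depends on the chart.

A {\em Whitney stratification} of a closed set is a locally finite partition into $C^1$ submanifolds, every pair of which satisfies (b). For smooth connected strata, such as cells, the condition of the frontier then holds automatically \cite[Ch.\ II, \S 5]{gwpl}.

\subsection{Ripples}

\begin{definition}
Let $k\ge2$, and let $\Delta\subset S^{k-1}$ be a closed round cap inside the open positive orthant. Let $h$ be a smooth function supported in the interior of $\Delta$, with critical points $\theta_i$ such that $h(\theta_i)>0$ and $h(\theta_i)\to0$. For instance, add up disjoint bumps of rapidly decreasing heights.

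A {\em ripple} is the graph $\{y=Y(x)\}\subset\RR^k\times\RR^l$, over the cone $\{x\neq 0 : x/|x|\in \Delta\}$, of either of the maps
\[
Y(x)=\big(|x|^{1/2}h(x/|x|),0,\dots,0\big),\qquad
Y(x)=\nabla\big(|x|^{3/2}h(x/|x|)\big).
\]
In the first case $l\ge1$ is arbitrary. In the second $l=k$, and we call the ripple {\em Lagrangian}. $\triangle$
\end{definition}

Both maps are homogeneous of degree $1/2$, so ripples are invariant under the flow of $2x\partial_x+y\partial_y$.

\begin{lemma}\label{nostrat}
Let $\Sigma$ be a closed set contained in a finite union of submanifolds of dimension at most $k$. Suppose that, in some chart, $\Sigma$ contains the part of a $k$-dimensional ripple $R$ near the origin. Then $\Sigma$ has no Whitney stratification.
\end{lemma}

\begin{proof}
Put $r_i=h(\theta_i)^2$ and $\be_i=(1,0,\dots,0)$ in the first case, and $r_i=\frac94h(\theta_i)^2$ and $\be_i=\theta_i$ in the second. Since $\theta_i$ is critical for $h$, at the point $r_i\theta_i$ we have
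\[
Y=r_i\be_i,\qquad \nabla\langle Y,\be_i\rangle=\tfrac12\theta_i .
\]
(In the Lagrangian case, use the symmetry of $DY$ and Euler's identity $DY\cdot x=\frac12Y$.) So $z_i=r_i(\theta_i,\be_i)$ lies on $R$, and $(-\frac12\theta_i,\be_i)$ is normal to $R$ there. Thus $z_i\to0$, while
\[
\dist(z_i,T_{z_i}R)\ge |z_i|/\sqrt{10}>|z_i|/4 .
\]

Suppose $\Sigma$ is stratified. The strata have dimension at most $k$, and finitely many of them cover $R$ near the origin. Hence any neighborhood of $z_i$ in $R$ contains a nonempty open set in which some stratum $X_i$ is dense. As $X_i$ is locally closed, it contains a smaller open subset of $R$, and there $TX_i=TR$. We obtain points $z_i'\in X_i$, tending to $0$, with $\dist(z_i',T_{z_i'}X_i)>|z_i'|/4$.

Pass to a subsequence with $X_i=X$ constant. If $0\in X$, then $X$ is not a $C^1$ submanifold. Otherwise (b) fails for $X$ and the stratum through $0$, taking $y_i=0$.
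\end{proof}

\subsection{A plurisubharmonic ripple}

Stable manifolds can be steered by changing a plurisubharmonic function; see \cite[Ch.\ 10]{ce} for general results of this kind. We need an exact outcome, and get it from a formula.

\begin{lemma}\label{model}
For $n\ge2$ there is a strictly plurisubharmonic function $\Phi$ on $\CC^n$ with a nondegenerate local minimum at $0$, another nondegenerate critical point $p$, and the following property. Some compact set $K$, consisting of $0$, $p$ and Liouville trajectories from $0$ to $p$, contains the part of a Lagrangian ripple near $0$.
\end{lemma}

\begin{proof}
Choose $g:\RR\to\RR$ with $g''>-2$ everywhere and $g(t)=2t^2$ for $|t|\le3$. Arrange that for some $t_*>3$ we have $g'>0$ on $(0,t_*)$, $g'(t_*)=0$ and $g''(t_*)<0$. The function $\Phi_0(x+iy)=\sum g(x_k)+|y|^2$ is strictly plurisubharmonic, with Liouville field
\[
Z_0=\sum_k\frac{g'(x_k)\,\partial_{x_k}+2y_k\,\partial_{y_k}}{g''(x_k)+2}.
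\]
The real cube $(0,t_*)^n$ flows to $p=(t_*,\dots,t_*)$. For $|x|\le3$ we have $Z_0=\frac13(2x\partial_x+y\partial_y)$ and $\lambda_0=4x\cdot dy-2y\cdot dx$.

Let $\chi(r)$ be $1$ for $r\le1$ and $0$ for $r\ge2$. Put $F(x)=\chi(|x|)\,|x|^{3/2}h(x/|x|)$, and let $L$ be the graph of $\nabla F$ over $\RR^n\setminus0$. Then
\[
\lambda_0|_L=dG,\qquad G=4x\cdot\nabla F-6F .
\]
By Euler's identity, $G$ is supported in the shell $1\le|x|\le2$. Let $H$ be the Hessian of $F$, let $\beta(y)$ be a compactly supported function equal to $1$ for $|y|\le1$, and set
\[
\psi(x+iy)=\beta(y)\,\big\langle(1+H^2)^{-1}\nabla G(x),\;y-\nabla F(x)\big\rangle .
\]
This is smooth and compactly supported over the shell. It tends to zero in $C^\infty$ as we scale $h$ down. So we may assume that $|\nabla F|<1$ and that $\Phi=\Phi_0+\psi$ is strictly plurisubharmonic.

A tangent vector $v=(\xi,H\xi)$ to $L$ has $Jv=(-H\xi,\xi)$, whence
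\[
d\psi(Jv)=\langle(1+H^2)^{-1}\nabla G,\;\xi+H^2\xi\rangle=dG(\xi).
\]
Therefore $\lambda=\lambda_0-d\psi\circ J$ vanishes on $L$. It follows that $L$ is Lagrangian for $d\lambda$, and that the Liouville field $Z$ of $\Phi$ is tangent to $L$.

Consider the trajectories through the points of $L$ over $\Delta$. In negative time they are trajectories of $Z_0$, and sweep out the ripple. In positive time, provided $h$ is small, they cross the shell over the positive orthant. They are then in the real cube, where $Z=Z_0$ carries them to $p$. Let $K$ be the closure of their union.
\end{proof}

\section{Flags}\label{flags}

\subsection{Generalities}

We will follow cells downward, so we put $V=-Z$ and write $V^t$ for its flow. Fix a zero $q$. Let $E_j$ be the eigenspace of $DV(q)$ with eigenvalue $-\mu_j$. Let $E^s=\bigoplus E_j$, and let $E^u$ be the sum of the remaining eigenspaces.

We use the strong stable manifold theorem \cite{hps} in the following form. Take $\nu\in(\mu_{j-1},\mu_j)$, where $\mu_0=0$. Then
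\[
A^j_q=\{x:\ \dist(V^tx,q)=O(e^{-\nu t})\text{ as }t\to\infty\}
\]
does not depend on $\nu$, and is the flow-out of a smooth disk tangent at $q$ to $E_j\oplus\dots\oplus E_\ell$. This disk, like the local cell of $q$, varies continuously with $V$ in the $C^\infty$ topology.

Choose coordinates $x=(s,u)\in E^s\times E^u$ at $q$ in which $DV(q)$ is diagonal, the local cell is $\{s=0\}$, and $A_q$ is locally $\{u=0\}$. Then
\[
V(x)=(V_s,V_u)=\big(a(x)s,\;b(x)u\big)
\]
for smooth matrices $a,b$. Choose $\alpha>0$ and a {\em box} $Q=\{|s|\le\delta,\ |u|\le\delta\}$ on which the symmetric parts of $-a$, $b$ and $\partial_uV_u$ are all at least $\alpha$. A trajectory $x:[0,T]\to Q$ then satisfies
\begin{equation}\label{decay}
|s(t)|\le e^{-\alpha t}|s(0)|,\qquad |u(t)|\le e^{-\alpha(T-t)}\delta .
\end{equation}
In particular $\int_0^T|x|\,dt\le2\delta/\alpha$, however large $T$ is. So we may fix $\delta\le 1$ small enough that every such trajectory has
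\begin{equation}\label{small}
\int_0^T\|DV(x(t))-DV(0)\|\,dt\le\frac18,\qquad \int_0^T\|a(x(t))-a(0)\|\,dt\le\frac18 .
\end{equation}

We need two facts about linear equations with integrable perturbations. The first is Levinson's theorem.

\begin{lemma}[{\cite[Thm.\ 1.3.1]{eastham}}]\label{levinson}
Let $D$ be a real diagonal matrix and let $\int_0^\infty\|P(t)\|\,dt<\infty$. Then $w'=(D+P)w$ has a basis of solutions $w_\be(t)=e^{\kappa t}(\be+o(1))$, one for each standard basis vector $\be$, where $D\be=\kappa\be$. In particular, every nonzero solution is $e^{\kappa t}(c+o(1))$ for some eigenvalue $\kappa$ and corresponding eigenvector $c\neq0$.
\end{lemma}

\begin{lemma}\label{twopoint}
Let $D$ preserve an orthogonal splitting $G^+\oplus G^-$, with $\langle Dw,w\rangle\ge0$ on $G^+$ and $\langle Dw,w\rangle\le0$ on $G^-$. Suppose $w'=(D+P)w+f$ on $[0,T]$, where $\int_0^T\|P\|\le\frac12$. Then
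\[
\sup|w|\le2\Big(|w^-(0)|+|w^+(T)|+\int_0^T|f|\Big).
\]
\end{lemma}

\begin{proof}
We have $\|e^{tD}\|\le1$ on $G^-$ for $t\ge0$, and on $G^+$ for $t\le0$. Apply variation of constants to $w^-$ from time $0$ and to $w^+$ from time $T$. This gives $|w(t)|\le|w^-(0)|+|w^+(T)|+\int_0^T|Pw+f|$. The term in $P$ is at most $\frac12\sup|w|$.
\end{proof}

\subsection{Approaching a zero}

For the rest of this section we fix $j$, and write
\[
\mu=\mu_j,\qquad G^+=E^u\oplus E_1\oplus\dots\oplus E_{j-1},\qquad G^-=E_j\oplus\dots\oplus E_\ell .
\]

\begin{definition}
Let $x=(s,u)\in Q$ with $s\ne0$, and let $\Pi\subset T_xM$ be a subspace. We say $(x,\Pi)$ is {\em $\eps$-aligned} if
\[
|s|<\eps,\qquad \dist(s,E_j)<\eps|s|,\qquad \dist((s,0),\Pi)<\eps|s|,
\]
and $\Pi$ contains the graph of a linear map $\Gamma:G^+\to G^-$ with $\|\Gamma\|<\eps$. This is an open condition on $(x,\Pi)$. $\triangle$
\end{definition}

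\begin{lemma}\label{align}
Let $z=(s,0)\in Q\setminus\{q\}$, and suppose $j$ is the largest index with $z\in A^j_q$. Let $\Pi\subset T_zM$ contain $V(z)$ and be transverse to $T_zA^j_q$. Then for any $\eps>0$, the pair $(V^tz,\,DV^t\,\Pi)$ is $\eps$-aligned for all large $t$.
\end{lemma}

\begin{proof}
The trajectory $z(t)=V^tz$ solves the linear equation $s'=a(z(t))s$. By \eqref{small}, Lemma \ref{levinson} and the choice of $j$, there is a nonzero $c\in E_j$ with
\begin{equation}\label{leading}
z(t)=e^{-\mu t}(c+o(1)),\qquad V(z(t))=-\mu\,z(t)+o(|z(t)|).
\end{equation}
As $V(z(t))\in DV^t\,\Pi$, the three inequalities follow.

Now apply Lemma \ref{levinson} to the variational equation $v'=DV(z(t))v$. Let $\be$ be a standard basis vector in $G^+$; its eigenvalue $\kappa$ exceeds $-\mu$. By transversality, $w_\be=v_1+v_2$ for solutions with $v_1(0)\in\Pi$ and $v_2(0)\in T_zA^j_q$. The solution $v_2$ stays tangent to $A^j_q$, and $T_{z(t)}A^j_q\to G^-$. So $v_2$ is zero or has its leading eigenvector in $G^-$, and in either case $v_2=O(e^{-\mu t})$. Hence $e^{-\kappa t}v_1(t)\to\be$. As $\be$ varies, these vectors of $DV^t\,\Pi$ span the graph of a map $\Gamma_t$ which tends to zero.
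\end{proof}

\subsection{Passing a zero}

A trajectory which starts out aligned with $E_j$ will in general turn toward the slower eigenspaces as it passes $q$. The next estimate says that the tangent plane keeps up with it.

\begin{proposition}\label{pass}
There is a constant $C$ with the following property. Let $x(t)=(s(t),u(t))$, $0\le t\le T$, be a trajectory in $Q$. Let $(x(0),\Pi)$ be $\eps$-aligned, with $\eps\le\frac14$, and put $\Pi_T=DV^T\,\Pi$. Then
\begin{align}
\dist\big((0,\eta),\Pi_T\big)&\le C\,|s(T)|/|s(0)| \quad\text{ for all unit }\eta\in E^u,\label{tangential}\\
\dist\big((s(T),0),\Pi_T\big)&\le C\eps\,|s(T)|.\label{radial}
\end{align}
\end{proposition}

\begin{proof}
We write $C$ for various constants which depend only on $\alpha$ and the $C^1$ norms of $a$ and $b$. Put $D=DV(0)+\mu$ and $P(t)=DV(x(t))-DV(0)$. Lemma \ref{twopoint} applies to $D$, and also to its restriction to $E^s$.

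\medskip\noindent{\em The trajectory decays no faster than rate $\mu$.}
Let $\sigma(t)=e^{\mu t}s(t)$ and $\Theta=\sup|\sigma|$. We have $\sigma'=(D+a(x)-a(0))\sigma$, so Lemma \ref{twopoint} gives $\Theta\le2|\sigma(0)|+2|\sigma(T)|$. Since $D$ vanishes on $E_j$, the $E_j$-component of $\sigma$ changes by at most $\Theta/8$ over $[0,T]$. At time $0$ this component has norm at least $|\sigma(0)|/2$. Thus $|\sigma(0)|\le2|\sigma(T)|+\Theta/4$. Combining the two inequalities,
\begin{equation}\label{growth}
e^{-\mu T}\Theta\le12\,|s(T)| .
\end{equation}

\medskip\noindent{\em Correcting an approximate solution.}
Let $\xi(t)$ be any path of vectors, and let $\rho=DV(x)\xi-\xi'$ be its failure to solve the variational equation. Let $v_0\in\Pi$. We claim there is a solution of $v'=DV(x)v$ with
\[
v(0)\in v_0+\operatorname{graph}\Gamma,\qquad v^+(T)=\xi^+(T).
\]
For any such solution, $w=e^{\mu t}(v-\xi)$ satisfies
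\begin{equation}\label{bvp}
\begin{gathered}
w'=(D+P)w+e^{\mu t}\rho,\\
w^+(T)=0,\qquad |w^-(0)|\le\eps|w(0)|+2|v_0-\xi(0)| .
\end{gathered}
\end{equation}
Since $\eps\le\frac14$, Lemma \ref{twopoint} gives
\begin{equation}\label{shadow}
\sup|w|\le8\,|v_0-\xi(0)|+4\int_0^Te^{\mu t}|\rho|\,dt .
\end{equation}
The case $\xi=0$, $v_0=0$ shows that the linear map $\operatorname{graph}\Gamma\to G^+$, $v(0)\mapsto v^+(T)$, is injective. So it is bijective, which proves the claim. As $v(T)\in\Pi_T$, we get from \eqref{growth} that
\begin{equation}\label{conclude}
\dist(\xi(T),\Pi_T)\le e^{-\mu T}|w(T)|\le12\,\frac{|w(T)|}{\Theta}\,|s(T)| .
\end{equation}

\medskip\noindent{\em Proof of \eqref{tangential}.}
Let $\eta(t)$ solve $\eta'=\partial_uV_u(x(t))\,\eta$, with $\eta(T)$ the given unit vector. Then $|\eta(t)|\le e^{-\alpha(T-t)}$. Take $\xi=(0,\eta(t))$ and $v_0=0$. We have $\rho=(\partial_uV_s\cdot\eta,\,0)$ and $\|\partial_uV_s\|\le C|s|$, so $e^{\mu t}|\rho|\le C\Theta e^{-\alpha(T-t)}$. Since $|s(0)|\le\min(\Theta,1)$, the bound \eqref{shadow} gives
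\[
\sup|w|\le8+C\Theta\le C\Theta/|s(0)| .
\]
Now use \eqref{conclude}.

\medskip\noindent{\em Proof of \eqref{radial}.}
Take $\xi=(s(t),0)$, and choose $v_0\in\Pi$ with $|v_0-\xi(0)|\le\eps|s(0)|\le\eps\Theta$. This time
\[
\rho=\big((\partial_sa\cdot s)\,s,\ (\partial_sb\cdot s)\,u\big),\qquad
e^{\mu t}|\rho_s|\le C\Theta|s|,\qquad e^{\mu t}|\rho_u|\le C\Theta|u| .
\]
From \eqref{decay} and \eqref{shadow} we first get $\sup|w|\le C\Theta$. To improve this, consider the $E^s$-component of \eqref{bvp} on its own:
\[
w_s'=(D+P_{ss})w_s+f,\qquad f=\partial_uV_s\cdot w_u+e^{\mu t}\rho_s ,
\]
where $P_{ss}$ is the $E^s$-block of $P$. By the first bound, $|f|\le C\Theta|s|$, and so $\int|f|\le C\Theta|s(0)|\le C\eps\Theta$. By the first bound and \eqref{bvp}, also $|w^-(0)|\le C\eps\Theta$. Lemma \ref{twopoint} now gives $\sup|w_s|\le C\eps\Theta$. Finally $w_u(T)=0$, so $|w(T)|\le C\eps\Theta$, and we conclude by \eqref{conclude}.
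\end{proof}

\begin{remark}\label{uniform}
Say the rates of $Z$ are {\em simple} if every $E_j$, at every zero, is a line. In this case, for fields $Z_i\to Z$ of gradient type, we can choose coordinates as above which converge to those for $Z$, except that $b_i(0)$ may not be diagonal. The proof of Proposition \ref{pass} used only that the symmetric part of $b(0)$ is positive. So it applies to all $Z_i$ with $i$ large, for a single choice of $\delta$ and $C$.
\end{remark}

\section{Proofs of Theorems \ref{regular} and \ref{wild}}

In Section \ref{strata} we deduce regularity from flag transversality. Sections \ref{open} and \ref{dense} show that the hypothesis is generic, which finishes Theorem \ref{regular}. In Section \ref{plant} we place ripples inside Morse--Smale flows to obtain Theorem \ref{wild}.

\subsection{Flags to strata}\label{strata}

We let the field vary in the next statement, since that will also give openness.

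\begin{proposition}\label{limit}
Let $Z$ be flag transverse, and let $Z_i\to Z$ be fields of gradient type. Assume either that $Z_i=Z$ for all $i$, or that the rates of $Z$ are simple. Let $x_i$ lie in a cell $X_i$ of $Z_i$, and suppose $x_i\to y$. Then $y$ lies in a cell $C_q$ of $Z$, and every subsequential limit of $T_{x_i}X_i$ contains $T_yC_q$.

Suppose moreover that $y=(0,u)$ is interior to the box at $q$, and that $x_i=(s_i,u_i)$ with $s_i\ne0$. Then along a subsequence, uniformly in unit vectors $\eta\in E^u$,
\begin{equation}\label{estimates}
\dist\big((0,\eta),T_{x_i}X_i\big)=O(|s_i|),\qquad
\dist\big((s_i,0),T_{x_i}X_i\big)=o(|s_i|).
\end{equation}
\end{proposition}

\begin{proof}
Leaving $M$ through its boundary is an open condition on the point and the field. So $y$ lies in the skeleton of $Z$, say in $C_q$. We argue by descending induction on $\phi(q)$.

Flowing for a fixed time, we may assume that $y=(0,u)$ is interior to the box at $q$. Write $x_i=(s_i,u_i)$ in the coordinates for $Z_i$. If $s_i=0$, then $T_{x_i}X_i=E^u$. For the remaining indices, the first assertion follows from \eqref{estimates}, applied to subsequences. So we assume $s_i\ne0$ and prove \eqref{estimates}.

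Follow $x_i$ under $Z_i$. Along the way $|u|$ decreases and $|s|$ increases, until we reach a point $z_i\in X_i$ with $|s|=\delta$. The time $T_i$ this takes tends to infinity, because $s_i\to0$. After passing to a subsequence, $z_i$ converges to a point $z=(s,0)$ with $|s|=\delta$, and $T_{z_i}X_i$ converges to some $\Pi$.

The point $z$ lies in a cell $C_r$, and $\phi(r)>\phi(z)>\phi(q)$. By induction, $\Pi\supset T_zC_r$. Let $j$ be the largest index with $z\in A^j_q$. Then $\Pi$ contains $V(z)$, and it is transverse to $A^j_q$ because $C_r$ is.

Fix $\eps\le\frac14$. By Lemma \ref{align}, flowing $(z,\Pi)$ by $V$ for some time $t_0$ makes it $\eps$-aligned. For large $i$, flowing $(z_i,T_{z_i}X_i)$ by $-Z_i$ for time $t_0$ therefore does the same. Apply Proposition \ref{pass} and Remark \ref{uniform} to the remaining segment, of duration $T_i-t_0$, which ends at $x_i$. Its initial value of $|s|$ is bounded away from zero as $i\to\infty$, so \eqref{tangential} gives the first estimate. From \eqref{radial},
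\[
\limsup_{i\to\infty}\ \dist\big((s_i,0),T_{x_i}X_i\big)/|s_i|\le C\eps .
\]
Neither $C$ nor the subsequence depends on $\eps$, so the second estimate follows.
\end{proof}

We can now prove the first assertion of Theorem \ref{regular}. The cells are finitely many connected embedded submanifolds. Take $Z_i=Z$, and consider cells $C_p\ne C_q$ and a point $y\in C_q$. Conditions (b) and (w) are preserved by the flow. So we may assume that $y$ is interior to the box at $q$, and that $C_q=\{s=0\}$ near $y$.

By Proposition \ref{limit}, every sequence $x_i=(s_i,u_i)\in C_p$ tending to $y$ has a subsequence satisfying \eqref{estimates}. For any points $y_i=(0,u_i')$ we have $|s_i|\le|x_i-y_i|$. So the first estimate rules out a sequence violating (w). The two estimates together give
\[
\dist(x_i-y_i,T_{x_i}C_p)\le o(|s_i|)+O(|s_i|)\,|u_i-u_i'|=o(|x_i-y_i|),
\]
which rules out a sequence violating (b). \qed

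\subsection{Openness}\label{open}

\begin{lemma}\label{openness}
Among fields of gradient type, those which are flag transverse and have simple rates form an open set.
\end{lemma}

\begin{proof}
Let $Z$ be such a field, and let $Z_i\to Z$. For large $i$, the zeros of $Z_i$ correspond to those of $Z$ and have simple rates. Suppose each $Z_i$ has a cell $X_i$ meeting a strong unstable manifold $A_i$ of another zero non-transversely at a point $x_i$. We may assume that the $A_i$ all correspond to the same $A^j_q$. By flowing, we may also assume that $x_i$ lies on the boundary of the local disk of $A_i$.

Along a subsequence, $x_i\to x\in A^j_q\setminus\{q\}$, $T_{x_i}A_i\to T_xA^j_q$, and $T_{x_i}X_i\to\Pi$. By Proposition \ref{limit}, $x$ lies in a cell $C_r$, necessarily with $r\ne q$, and $\Pi\supset T_xC_r$. So $\Pi$ is transverse to $T_xA^j_q$. But then $X_i$ is transverse to $A_i$ at $x_i$ for large $i$, a contradiction.
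\end{proof}

\subsection{Density}\label{dense}

In each of the four settings of Theorem \ref{regular}, a {\em perturbation} means a change of the datum named there: the potential, the metric, the function, or the Liouville form by an exact term. We write $\dot Z$ for the resulting first order change in $Z$.

\begin{lemma}\label{steer}
Let $\gamma$ be a short arc of a nonconstant trajectory. Let $\zeta$ be a nonzero covector field along $\gamma$, invariant under the flow, with $\zeta(Z)=0$. Then there is a perturbation, supported in any given neighborhood of the midpoint of $\gamma$, with $\int_\gamma\zeta(\dot Z)\,dt\ne0$.
\end{lemma}

\begin{proof}
Shorten $\gamma$ to lie in the given neighborhood. All cutoffs below vanish near its endpoints.

{\em Metrics.} Here $\dot Z=-g^{-1}\dot g(Z,\cdot)$. Where $Z\neq0$ this can be any vector field.

{\em Functions.} Adding $\psi$ gives $\zeta(\dot Z)=d\psi(\zeta^\sharp)$, and $\zeta^\sharp$ is normal to $\gamma$. Choose $\psi$ vanishing on $\gamma$ with $d\psi(\zeta^\sharp)$ a bump function.

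In the other two cases write $\zeta=\omega(\cdot,v)$. Either $v=cZ$ along $\gamma$ with $c$ nowhere zero, or, after shortening $\gamma$, the vector $v$ is nowhere tangent to $\gamma$.

{\em Liouville forms.} Here $\iota_{\dot Z}\omega=d\psi$, so $\zeta(\dot Z)=d\psi(v)$. If $v$ is not tangent to $\gamma$, proceed as for functions. If $v=cZ$, then $c=c_0e^{-t}$, since the flow of $Z$ preserves $\zeta$ and multiplies $\omega$ by $e^t$. Integrating by parts, the integral is $c_0\int e^{-t}\psi\,dt$. Take $\psi$ to be a bump function.

{\em Potentials.} Adding $\psi$ gives $\dot\lambda=-d\psi\circ J$. Differentiating $\iota_Z\omega=\lambda$, we find
\[
\zeta(\dot Z)=\dot\lambda(v)-d\dot\lambda(Z,v).
\]
If $v=cZ$, this is $-c\,d\psi(JZ)$. As $JZ$ is not tangent to $\gamma$, we again proceed as for functions. Otherwise, take $\psi$ with $\psi=0$ and $d\psi=0$ along $\gamma$. Its Hessian $H$ there has $H(Z,\cdot)=0$. Computing in holomorphic coordinates,
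\[
\zeta(\dot Z)=H(Z,Jv)-H(v,JZ)=-H(v,JZ).
\]
Neither $v$ nor $JZ$ is tangent to $\gamma$. So some function $f$ vanishing on $\gamma$ has $df(v)\,df(JZ)\ne0$ near a point of $\gamma$. Let $\psi$ be $f^2$ times a bump function supported there.
\end{proof}

\begin{lemma}\label{density}
In any of the four settings, suppose $Z$ is of gradient type. Let $K$ be a compact union of complete trajectories, possibly empty. There are arbitrarily small perturbations, vanishing near the zeros and $\partial M$ and to infinite order along $K$, after which $C_p$ and $A^j_q$ are transverse outside $K$, for all $p\ne q$ and all $j$.
\end{lemma}

\begin{proof}
Let $B$ be a disjoint union of closed balls around the zeros and a closed collar of $\partial M$. Let $\mathcal P$ be a small neighborhood of $0$ in the Fr\'echet space of perturbations vanishing to infinite order on $K\cup B$. Each $\pi\in\mathcal P$ gives a field $Z_\pi=-V_\pi$ which agrees with $Z$ on $K\cup B$ and is of gradient type, with the same zeros.

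Fix $p\ne q$ and $j$. Inside $B$, take small spheres $S$ in the local cell of $p$ and $S'$ in the local disk of $A^j_q$, transverse there to the flow. They serve for all $\pi$. We must make
\[
\Psi_\pi:(S\setminus K)\times(0,\infty)\to M,\qquad \Psi_\pi(x,t)=V_\pi^t(x),
\]
transverse to $S'$. Let $\mathcal P_N$ be the set of $\pi$ for which this holds wherever $t\le N$ and $\dist(x,K)\ge1/N$. In that region $\Psi_\pi^{-1}(S')$ is compact, and so $\mathcal P_N$ is open. By Baire's theorem, it suffices to show that it is dense.

Fix $\pi$, and suppose $\Psi_\pi(x,t)\in S'$. We claim that the derivative of $\Psi$ in the variables $(\pi,t)$ is onto. If not, take a nonzero covector annihilating its image, and transport it along the trajectory to get $\zeta$. Then $\zeta(Z_\pi)=0$, and by variation of constants $\int\zeta(\dot Z)\,dt=0$ for every allowed perturbation. But the trajectory avoids $K$ and joins two different components of $B$, so it meets the complement of $K\cup B$. This contradicts Lemma \ref{steer}.

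By compactness, finitely many perturbations suffice to make $\Psi$ a submersion near all such $(x,t)$ in our region. Sard's theorem, applied to this finite dimensional family, gives elements of $\mathcal P_N$ arbitrarily close to $\pi$.
\end{proof}

Taking $K=\emptyset$ proves part (4) of Theorem \ref{regular}. For parts (1)--(3), Lemmas \ref{openness} and \ref{density} leave us only to check that Morse data with simple rates are dense. In (2) and (3), slightly rescale the metric or the Hessian along the vectors of an orthonormal eigenbasis at each critical point. In (1), first make $\phi$ Morse. At each critical point there are holomorphic coordinates with
\[
\phi=\mathrm{const}+\sum_k\big(|z_k|^2+c_k\operatorname{Re}z_k^2\big)+O(|z|^3),\qquad c_k\ge0 ,
\]
and the eigenvalues of $DZ$ are $(1\pm c_k)/2$. Add small cut off multiples of the $\operatorname{Re}z_k^2$ to make the $c_k$ positive and distinct. This completes the proof of Theorem \ref{regular}. \qed

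\subsection{Ripples to skeleta}\label{plant}

Consider first a Stein domain of dimension $n\ge2$. Take a Morse potential $\phi_0$ with minimum value $0$. Choose a holomorphic coordinate ball $U$ centered at a minimum, and $c>0$ with $\phi_0>3c$ on $\partial U$. Let $\Phi$ and $K$ be as in Lemma \ref{model}. Rescale the coordinates so that $K\subset U\cap\{\phi_0<c\}$.

For small $\eps>0$ we have $c<2c+\eps\Phi<3c$ on $\overline U$. The regularized maximum \cite[Ch.\ 3]{ce} of $\phi_0$ and $2c+\eps\Phi$ is smooth and strictly plurisubharmonic. It equals $\phi_0$ near $\partial U$, so it extends to a potential $\phi$. Near $K$ it equals $2c+\eps\Phi$, and so has the same Liouville field as $\Phi$.

The only critical points of $\phi$ in $K$ are nondegenerate, so a small perturbation away from $K$ makes $\phi$ Morse. Now apply Lemma \ref{density}. This leaves the trajectories in $K$ unchanged, and achieves the Morse--Smale condition outside $K$. Along $K$ the condition is automatic, because the unstable manifold of a minimum is open. The resulting skeleton is a finite union of cells of dimension at most $n$, and it contains $K$. By Lemma \ref{nostrat} it has no Whitney stratification.

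\medskip

Now let $\phi$ be a Morse function on a closed $m$-manifold, with a critical point $p$ of index $k$, where $2\le k\le m-1$. Near each local minimum choose coordinates $(x,y)\in\RR^k\times\RR^{m-k}$ with $\phi=\mathrm{const}+2|x|^2+|y|^2$. By Lemma \ref{density} there is a Morse--Smale metric which is Euclidean in these coordinates near the minima. The gradient there is $4x\partial_x+2y\partial_y$, and it preserves a ripple $R$ of the first kind.

The unstable manifolds of the critical points of positive index meet $C_p$ in positive codimension. So some trajectory in $C_p$ comes from a local minimum $q$. Let $S$ be a small level sphere around $q$. Then $C_p\cap S$ contains a closed $(k-1)$-disk, and $R\cap S$ is another such disk. Since $k-1<\dim S$, an ambient isotopy of $S$ carries one to the other. We realize this isotopy by changing the gradient field in a collar just above $S$ \cite[Lem.\ 4.7]{milnor}. The new field still increases $\phi$, so it is the gradient for a metric changed only in that collar.

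The trajectories through $R\cap S$ now run from $q$ to $p$. Let $K$ be the closure of their union, and restore the Morse--Smale condition by Lemma \ref{density}, as before. The closure of $C_p$ contains $K$, and it lies in the union of the cells of dimension at most $k$ \cite{smale-inequalities}. Lemma \ref{nostrat} applies again, and Theorem \ref{wild} is proved. \qed

\begin{thebibliography}{99}

\bibitem{am} A. Abbondandolo and P. Majer, \emph{Stable foliations and CW-structure induced by a Morse--Smale gradient-like flow}, arXiv:2003.07134.

\bibitem{ce} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem{deng} B. Deng, \emph{The \v{S}il'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation}, J. Differential Equations \textbf{79} (1989), 189--231.

\bibitem{eastham} M. S. P. Eastham, \emph{The asymptotic solution of linear differential systems}, Oxford University Press, 1989.

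\bibitem{eliashberg} Y. Eliashberg, \emph{Weinstein manifolds revisited}, Proc. Sympos. Pure Math. \textbf{99} (2018), 59--82; arXiv:1707.03442.

\bibitem{fourel} C. Fourel, \emph{Morse flow categories as exit path categories}, arXiv:2605.27112.

\bibitem{gwpl} C. Gibson, K. Wirthm\"uller, A. du Plessis, and E. Looijenga, \emph{Topological stability of smooth mappings}, Lecture Notes in Math. 552, Springer, 1976.

\bibitem{hps} M. Hirsch, C. Pugh, and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{king} H. King, \emph{Morse cells}, arXiv:1610.07509.

\bibitem{laudenbach} F. Laudenbach, \emph{On the Thom--Smale complex}, appendix to J.-M. Bismut and W. Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}, Ast\'erisque \textbf{205} (1992).

\bibitem{milnor} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

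\bibitem{nicolaescu} L. Nicolaescu, \emph{Tame flows}, Mem. Amer. Math. Soc. \textbf{208} (2010), no. 980.

\bibitem{palis} J. Palis, \emph{On Morse--Smale dynamical systems}, Topology \textbf{8} (1969), 385--404.

\bibitem{palis-takens} J. Palis and F. Takens, \emph{Stability of parametrized families of gradient vector fields}, Ann. of Math. \textbf{118} (1983), 383--421.

\bibitem{shilnikov} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. \textbf{3} (1967), 353--371.

\bibitem{smale-inequalities} S. Smale, \emph{Morse inequalities for a dynamical system}, Bull. Amer. Math. Soc. \textbf{66} (1960), 43--49.

\bibitem{smale-gradient} S. Smale, \emph{On gradient dynamical systems}, Ann. of Math. \textbf{74} (1961), 199--206.

\bibitem{thom} R. Thom, \emph{Sur une partition en cellules associ\'ee \`a une fonction sur une vari\'et\'e}, C. R. Acad. Sci. Paris \textbf{228} (1949), 973--975.

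\end{thebibliography}

\end{document}
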